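\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\def\pr{\mathsf{P}}
\def\ep{\mathsf{E}}
\def\Var{\mathsf{Var}}
\def\Cov{\mathsf{Cov}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\I{\mathcal{I}}
\def\F{\mathcal{F}}
\def\X{\mathbf{X}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ch}{ch}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}}

\begin{document}

\begin{center}
{\Large Universality of Fisher's Distribution in the Lower Tail of the Maximum of the Periodogram, with Application to Flat Binary Sequences}
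\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} Let $T_n$ be the maximum of the studentized periodogram of $n$ i.i.d.\ observations, and let $F_n$ be its distribution function in the Gaussian case, found by Fisher in 1929. For every subgaussian law, discrete or not, we prove that $\pr(T_n\le x)/F_n(x)=1+O(e^{-\sqrt x})$ from a fixed level $x_0$ up to $2\log n$. This Cram\'er type approximation therefore reaches probabilities that are exponentially small in $n$. The subgaussian condition is necessary. As an application, for each large $x$ we determine, up to a factor close to one, the number of $\pm1$ sequences whose discrete Fourier transform is bounded by $\sqrt{xn}$.

\section{Introduction}

For i.i.d.\ nondegenerate real random variables $X,X_1,X_2,\dots$, put
\[
I_n(\omega_j)=\frac1n\Big|\sum_{l=1}^nX_le^{il\omega_j}\Big|^2,\qquad
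T_n=\frac{\max_{1\le j\le q}I_n(\omega_j)}{q^{-1}\sum_{j=1}^qI_n(\omega_j)},
\]
where $\omega_j=2\pi j/n$, $q=[(n-1)/2]$ and $0/0=0$. When $X$ is normal, Fisher (1929) showed that $\pr(T_n\le x)$ equals
\[
F_n(x)=\sum_{i=0}^q(-1)^i\binom qi\Big(1-\frac{ix}q\Big)_+^{q-1}.
\]

This formula is routinely used for data that are not normal, and much work has gone into justifying such use. An, Chen and Hannan (1983) found the almost sure growth rate of the maximum. Davis and Mikosch (1999) proved that it has a Gumbel limit under $2+\delta$ moments, and Lin and Liu (2009) treated stationary processes. The closest work to ours is that of Liu and Shao (2010), who proved under $\ep X^4<\infty$ that
\begin{equation}\label{LS}
\frac{\pr(T_n>x)}{1-F_n(x)}\to1\qquad\text{uniformly in }0\le x\le o(n^{1/3}).
\end{equation}
Once $x$ is well below $\log n$, both terms of this ratio tend to one. So (\ref{LS}) does not determine the size of $\pr(T_n\le x)$ there. We study this other half of the distribution: how small may $x$ be if we require
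\begin{equation}\label{question}
\frac{\pr(T_n\le x)}{F_n(x)}\to1\,?
\end{equation}

The two tails are different problems. The upper tail is governed by one or two ordinates at a time. The event $\{T_n\le x\}$ constrains all $q$ ordinates, and has probability roughly $\exp(-qe^{-x})$. If $X$ is discrete, the joint law of the ordinates is singular with respect to the Gaussian one. Nevertheless, we show that (\ref{question}) holds for \emph{every} sequence $x\to\infty$, however slow, if and only if $X$ is subgaussian. At large fixed levels the ratio stays close to one, which identifies the large deviation rate exactly and shows that it does not depend on the law of $X$.

Section 2 states the results. Section 3 applies them to a counting problem for binary sequences. All proofs are in Section 4.

\section{Main results}

For $x>1$ define
\[
\I(x)=-\log\min_{\lambda\in\R}\int_0^xe^{\lambda(u-1)-u}\,du .
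\]
This function is positive. As $x\to\infty$ the minimizer is $O(xe^{-x})$, and a Taylor expansion in $\lambda$ gives
\begin{equation}\label{rate}
\I(x)=e^{-x}+\tfrac12(x^2+1)e^{-2x}+O(x^4e^{-3x}),\qquad \I'(x)=O(e^{-x}).
\end{equation}

\begin{theorem}\label{t1}
Suppose that $\ep e^{aX^2}<\infty$ for some $a>0$. There are constants $x_0$ and $C$, depending only on the law of $X$, such that for all $n$ and all $x_0\le x\le2\log n$,
\[
\Big|\frac{\pr(T_n\le x)}{e^{-q\I(x)}}-1\Big|\le Ce^{-\sqrt x}
\qquad\text{and}\qquad
\Big|\frac{\pr(T_n\le x)}{F_n(x)}-1\Big|\le Ce^{-\sqrt x}.
\]
\end{theorem}

No density, symmetry or non-lattice condition is imposed on $X$, and no arithmetic condition on $n$. We have not tried to optimize $x_0$ or the error term. The tail assumption, however, cannot be weakened.

\begin{theorem}\label{t2}
The relation $\pr(T_n\le x_n)/F_n(x_n)\to1$ holds for every sequence $x_n\to\infty$ if and only if $\ep e^{aX^2}<\infty$ for some $a>0$.
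\end{theorem}

Thus, for subgaussian noise, left-tail $p$-values computed from Fisher's formula have vanishing relative error down to size $e^{-o(n)}$. The Gumbel approximation fails much earlier.

\begin{corollary}\label{c1}
Under the condition of Theorem \ref{t1}, let $x_n\to\infty$. Then
\[
\frac{\pr(T_n\le x_n)}{\exp(-qe^{-x_n})}\to1\quad\text{if and only if}\quad x_n-\tfrac12\log n-\log\log n\to\infty .
\]
\end{corollary}

To prove Theorem \ref{t1} we expand the probability over sets of frequencies and show that the sets of size $k$ contribute an amount that is geometrically small in $k$, uniformly in $n$. For discrete $X$ this requires control of the trigonometric polynomials whose values are nearly integers. For $b=(b_1,\dots,b_q)$ with blocks $b_j\in\R^2$, define $Ub\in\R^n$ by
\[
(Ub)_l=\sqrt{2/n}\,\sum_{j=1}^qb_j\cdot(\cos l\omega_j,\ \sin l\omega_j).
\]
Let $\supp b=\{j:b_j\ne0\}$ and $\|b\|_\infty=\max_j|b_j|$. Let $\dist(u)$ be the Euclidean distance from $u$ to $2\pi\Z^n+\R\one$, where $\one=(1,\dots,1)$.

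\begin{theorem}\label{t3}
For $0<\beta\le1/10$ there are $s_0,C>0$ with the following property. Let $k\ge1$, $s=k/n\le s_0$ and $k'\le2k$. As $b$ ranges over all vectors with
\[
|\supp b|\le k',\qquad\|b\|_\infty\le s^{-2},\qquad\dist(Ub)^2\le ks^{-\beta},
\]
the set $\{j:|b_j|\ge s^{-1/4}\}$ takes at most $C^ks^{-7\beta k'}$ values.
\end{theorem}

The trivial bound is $C^ks^{-k'}$. Theorem \ref{t3} is a counting theorem of inverse Littlewood--Offord type; compare Ferber, Jain, Luh and Samotij (2021) for a single linear form. Konyagin and Schlag (1999) and Cook and Nguyen (2021) excluded near-integer values for a bounded number of frequencies by differencing. We borrow that device, but here the number of frequencies may be proportional to $n$.

\section{Application to flat binary sequences}

Let $N_n(x)$ be the number of $(a_1,\dots,a_n)\in\{-1,1\}^n$ such that
\[
\max_{0\le j<n}\Big|\sum_{l=1}^na_le^{il\omega_j}\Big|\le\sqrt{xn}.
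\]
This is the number of circulant sign matrices of norm at most $\sqrt{xn}$. It is also the size of the largest binary multicarrier code whose peak-to-average power ratio, sampled at the Nyquist rate, is at most $x$. Spencer (1985) proved that $N_n(x)\ge(2-\delta_x)^n$ with $\delta_x\to0$ as $x\to\infty$; see Sharif and Hassibi (2004) for the coding problem. Those results hold even for the supremum over all real frequencies, which we do not treat. On the Fourier grid we obtain the following count.

\begin{theorem}\label{t4}
There is an absolute constant $x_0$ such that, uniformly in $x_0\le x\le2\log n$,
\[
N_n(x)=\big(1+O(e^{-\sqrt x})\big)\,2^ne^{-q\I(x)} .
\]
In particular, $n^{-1}\log N_n(x)\to\log2-\I(x)/2$ for each fixed $x\ge x_0$.
\end{theorem}

Some lower bound on $x$ is needed. Indeed $\I(x)\to\infty$ as $x\downarrow1$, so for $x$ near one the right side tends to zero. By contrast, the ultraflat polynomials of OpenAI (2026) give $N_n(x)\ge1$ for each $x>1$ and all large $n$.

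Theorem \ref{t4} says that the vertices of the cube are flat in nearly the same proportion as the points of the sphere. Predictions of this kind, for the mean square autocorrelation, go back to the ergodicity postulate of Golay (1982) and to Marinari, Parisi and Ritort (1994). For deterministic orthogonal matrices, universality is known for iterative algorithms (Gorini, Jones, Kunisky and Pesenti (2026)) and for high temperature free energies of quadratic Hamiltonians (Fan, Misiakiewicz, Wang and Wen (2026)). A limiting free energy determines a partition function only up to a factor $e^{o(n)}$. With hard constraints and an i.i.d.\ random matrix one obtains the symmetric binary perceptron, whose solutions were counted up to a tight random factor by Abbe, Li and Sly (2021). Their moment calculations average over the matrix, which is fixed in our problem.

\section{Proofs}

The letters $C,c$ denote positive constants that may change from line to line. We write $\br t=1+|t|$, and $\|\cdot\|$ is the Euclidean norm. The product $u\cdot v$ is bilinear, also for complex vectors. The map $U$ extends to complex blocks and satisfies
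\[
Ub\cdot Ub'=b\cdot b',\qquad\|Ub\|=\|b\|,\qquad Ub\cdot\one=0 .
\]
We write $U_jt$ for the image of the vector whose only nonzero block is $b_j=t$. Auxiliary notation is local to each subsection.

\subsection{Reduction to a product estimate}

Let $(X_l,Y_l)$ be i.i.d.\ copies of a pair $(X,Y)$ such that
\begin{equation}\label{A}
\ep X=0,\quad\ep X^2=1,\quad\ep e^{X^2/M}\le2,\quad\ep Y^4\le M,\quad\Var Y\ge1/M .
\end{equation}
Put $\X=(X_1,\dots,X_n)$, $S_Y=\sum_lY_l$, $Z=U^{\top}\X$ and $Q=\sum_j|Z_j|^2/2$. Note that $|Z_j|^2/2=I_n(\omega_j)$.

\begin{proposition}\label{p1}
There are $\tau_0,x_0,C>0$, depending only on $M$, with the following property. Let $x_0\le x\le3\log n$ and $\varepsilon=e^{-\sqrt x}$. There are a function $f$ on $\R^2$ and numbers $\lambda,A$ with
\[
1\{|z|^2/2\le x\}\le f(z)\le1\{|z|^2/2\le x+1/n\},
\]
\[
|\lambda|\le Cxe^{-x},\qquad\I(x+1/n)\le-\log A\le\I(x),
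\]
such that $\Pi=A^{-q}e^{\lambda(Q-q)}\prod_jf(Z_j)$ satisfies
\begin{equation}\label{key}
\ep\,w(S_Y)e^{V\cdot\X}+\varepsilon^{-1}\big|\ep\,w(S_Y)e^{V\cdot\X}(\Pi-1)\big|\le Ce^{C\|V\|^2}\|w\|_1\,n^{-1/2}
\end{equation}
for all $V\in\R^n$ and all continuous integrable $w\ge0$ with Fourier transform supported in $[-\tau_0,\tau_0]$.
\end{proposition}

The proposition is proved in Sections 4.2--4.4. We first draw its consequences. Observe that taking $x_0$ large forces $n$ to be large.

\pf{Proof of Theorem \ref{t1}} It suffices to prove the first inequality, since it applies also to the normal law. Assume $\ep X=0$ and $\ep X^2=1$. Let $\ell=1/\varepsilon$, so that $\ell\le n^{1/10}$, and put
\[
S=\sum_lX_l^2,\qquad\Xi=\frac1n\Big(\sum_lX_l\Big)^2+\frac{1\{n\text{ even}\}}n\Big(\sum_l(-1)^lX_l\Big)^2 .
\]
Parseval's identity gives $2\sum_jI_n(\omega_j)=S-\Xi$.

Suppose first that $\Var X^2>0$. For $v\in(\ell/n)\Z$ with $|v-1|\le\varepsilon^2$, let $E_v=\{nv\le S<nv+\ell\}$. Tilting the law of $X$ by $e^{tX^2}$ gives mean $m=O(t)$ and variance $1+t\Var X^2+O(t^2)$. Choose $t=O(|v-1|)$ so that this variance is $v$, and call the product law $\pr_v$. On $E_v$,
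\begin{equation}\label{tilt}
d\pr/d\pr_v=(1+O(\varepsilon))\Lambda_v,\qquad\Lambda_v=(\ep e^{tX^2})^ne^{-tnv}\le e^{-cn(v-1)^2}.
\end{equation}

Under $\pr_v$, apply Proposition \ref{p1} to the pair $((X-m)/\sqrt v,\,X^2)$ at the levels $x_\pm=x(1\pm C\ell/n)$, obtaining $f_\pm,\lambda_\pm,A_\pm,\Pi_\pm$. Here $Q=(S-\Xi)/(2v)$, and $T_n\le x$ means $\max_j|Z_j|^2/2\le xQ/q$. Hence on $E_v$,
\[
1\{\Xi\le\ell\}\prod_jf_-(Z_j)\le1\{T_n\le x\}\le\prod_jf_+(Z_j),\qquad|Q-q|\le C(\ell+\Xi).
\]
By (\ref{rate}), $A_\pm^q=(1+O(\varepsilon))e^{-q\I(x)}$. So for any fixed $c_1>0$ and $x_0$ large, on $E_v$,
\begin{equation}\label{sand}
(1-C\varepsilon e^{c_1\Xi})\Pi_-\le e^{q\I(x)}1\{T_n\le x\}\le(1+C\varepsilon e^{c_1\Xi})\Pi_+ .
\end{equation}

The indicator of any bounded interval lies between Selberg's functions $w^-\le w^+$, which have spectrum in $[-\tau_0,\tau_0]$ and satisfy $\|w^+-w^-\|_1\le C$ (Vaaler (1985)). Applying (\ref{key}) to $w^+$ and to $w^+-w^-$, we get
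\[
\pr_v(E_v)\le C\ell n^{-1/2},\qquad|\ep_v1_{E_v}(\Pi_\pm-1)|\le Cn^{-1/2}.
\]
Next, average (\ref{key}) over a Gaussian $V$ of small variance in the span of $\one$ and $((-1)^l)_l$. Since $m=O(|v-1|)$, for small $c_1$ this gives
\[
\ep_v1_{E_v}e^{c_1\Xi}\Pi_\pm\le C\ell n^{-1/2}e^{Cc_1n(v-1)^2}.
\]
Taking $c_1$ small enough and using (\ref{tilt}) and (\ref{sand}), we obtain
\[
\big|e^{q\I(x)}\pr(T_n\le x,E_v)-\pr(E_v)\big|\le Cn^{-1/2}e^{-cn(v-1)^2}.
\]
The sum of the right side over $v$ is $O(\varepsilon)$. By Bernstein's inequality, the complement of $\bigcup_vE_v$ has probability at most $2e^{-cn\varepsilon^4}\le\varepsilon e^{-q\I(x)}$. This settles the first case.

If $\Var X^2=0$, then $X=\pm1$ and $S=n$, so (\ref{sand}) holds everywhere with $v=1$. Take $Y$ standard normal and independent of $X$, and fix $w$ with $\ep w(S_Y)\ge cn^{-1/2}$. Then (\ref{key}) gives $\ep\Pi_\pm=1+O(\varepsilon)$ and $\ep e^{c_1\Xi}\Pi_\pm\le C$, and the result follows. $\Box$

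\pf{Proof of Theorem \ref{t2}} Sufficiency follows from Theorem \ref{t1}, because both probabilities tend to one when $x_n\ge2\log n$.

Suppose $X$ is not subgaussian, so that $\limsup_{u\to\infty}u^{-2}\log\pr(|X|>u)=0$. Given $\delta>0$, choose $K$ such that $\pr(|X|\le K)\ge e^{-\delta}$ and the law of $X$ given $|X|\le K$ is nondegenerate. Apply Theorem \ref{t1} to that law at a large fixed level. It yields a constant $K'$ such that, for large $n$,
\[
\pr\Big(\max_{1\le j\le q}\Big|\sum_{l<n}X_le^{il\omega_j}\Big|\le K'\sqrt n\Big)\ge e^{-2\delta n}.
\]
If this event occurs and $|X_n|\ge2K'\sqrt n$, then $T_n\le9$. Hence $\limsup n^{-1}\log\pr(T_n\le9)=0$. For each large fixed $x$, $F_n(x)$ is exponentially small, so $\pr(T_n\le x)/F_n(x)$ is unbounded in $n$. A diagonal argument gives $x_n\to\infty$ along which the ratio is unbounded. $\Box$

\pf{Proof of Corollary \ref{c1}} By Theorem \ref{t1} and (\ref{rate}), the ratio tends to one exactly when $qx_n^2e^{-2x_n}\to0$. This is the stated condition. $\Box$

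\pf{Proof of Theorem \ref{t4}} Let $X=\pm1$ be symmetric. The indicator of the event being counted lies between $1\{\Xi\le x\}\prod_jf_-(Z_j)$ and $\prod_jf_+(Z_j)$. It therefore satisfies (\ref{sand}) in place of $1\{T_n\le x\}$, and the last paragraph of the proof of Theorem \ref{t1} applies. $\Box$

\subsection{Proof of Theorem \ref{t3}}

In this subsection constants depend on $\beta$, $s$ is sufficiently small, and $o(1)$ refers to $s\to0$. Put
\[
r=s^{-3},\qquad L=\big\lceil\exp\{(\log(1/s))^{2/3}\}\big\rceil,\qquad d=\lceil6/\beta\rceil .
\]
For a parameter $\nu\in[s^{2\beta},s^\beta]$, put $\theta=\nu/L$ and $t_0=\theta^{-1/2}$. Let $\chi_1$ be the characteristic function of the law on $\Z$ with weights proportional to $\theta^{x^2}$, and let $\chi(u)=\prod_l\chi_1(u_l)$. If $\dist_0$ denotes the distance to $2\pi\Z^n$, then
\begin{equation}\label{chi}
|(\log\chi_1)''|\le C\theta,\qquad e^{-C\theta\|u\|^2}\le\chi(u)\le e^{-c\theta\dist_0(u)^2}.
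\end{equation}

For $W\subset\{1,\dots,q\}$ let $\xi_{W,r}=\alpha\one+Uy$. Here $\alpha$ is uniform on $[0,2\pi]$, the blocks $y_j$ for $j\in W$ are $N(0,r^2\mathrm{Id})$, all independent, and the other blocks vanish. Define
\[
M_W(u)=\frac{\ep\chi(u+\xi_{W,r})^L}{\ep\chi(\xi_{W,r})^L},\qquad
m_W(u)=\frac{\ep\chi(u+\xi_{W,r^3})}{\ep\chi(\xi_{W,r^3})},\qquad N_W=\sqrt{1-m_W}.
\]

\begin{lemma}\label{gin}
(i) $M_W$ and $m_W$ increase with $W$, and $\chi^L\le M_W\le m_W^L$.

(ii) For independent symmetric signs $\epsilon_i$, $\ep\,m_W(\sum_i\epsilon_iu_i)\ge\prod_im_W(u_i)$.

(iii) $N_W$ is even, subadditive and invariant under cyclic shifts of the coordinates. If $\supp b\subset W$, then $N_W(Ub)\le\|b\|/r^3$.
\end{lemma}

\pf{Proof} We use the inequality of Ginibre (1970); see also Regev and Stephens-Davidowitz (2017). Let $x,x'\in\Z^N$ be independent, with weights proportional to $e^{-\mathcal Q}$ for a positive definite quadratic form $\mathcal Q$. Given their common class modulo 2, the vectors $x+x'$ and $x-x'$ are i.i.d. So with $h(y)=\sin(u\cdot y/2)\sin(u'\cdot y/2)$,
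\[
\Cov(\cos u\cdot x,\ \cos u'\cdot x)=2\,\ep h(x+x')h(x-x')\ge0 .
\]
If $\mathcal Q'$ is a nonnegative form, $e^{-\mathcal Q'}$ is a mixture of cosines. Hence adding $\mathcal Q'$ to $\mathcal Q$ cannot decrease $\ep\cos u\cdot x$. Conditioning on a subspace is a limiting case, so both facts extend to it.

Let $P_Wx=(U_j^\top x)_{j\in W}$. Then $m_W$ is the characteristic function of the law on $\Z^n$ with weights
\[
\theta^{\|x\|^2}e^{-r^6\|P_Wx\|^2/2}1\{x\cdot\one=0\}.
\]
Similarly $M_W$ is the characteristic function of $x=x^1+\dots+x^L$ under the weights
\[
\theta^{\sum_i\|x^i\|^2}e^{-r^2\|P_Wx\|^2/2}1\{x\cdot\one=0\}.
\]
Since $r^2\|P_Wx\|^2\le r^6\sum_i\|P_Wx^i\|^2$, (i) follows. The left side of (ii) is $\ep\prod_i\cos u_i\cdot x$, so (ii) follows by induction from the covariance inequality. For (iii), note that $2N_W(u)^2=\ep|e^{iu\cdot x}-1|^2$ and that the law of $x$ is shift invariant. Finally, shifting $y$ by $\pm b$ and using $\cosh\ge1$ gives $m_W(Ub)\ge e^{-\|b\|^2/(2r^6)}$. $\Box$

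\medskip
Say that $j\notin W$ is \emph{determined by} $W$ if $M_W(U_jt)\ge r^{-4}$ for some $t$ with $t_0\le|t|\le r^2$. Let $D(W)$ be the set of $j\notin W$ that are determined by $W\cup V$ for some $V\not\ni j$ with $|V|\le d$.

\begin{lemma}\label{det}
If $|W|\le s^{3\beta}n$, then $|D(W)|\le L(|W|+k)$.
\end{lemma}

\pf{Proof} Let $\eta=\exp(-\sqrt{\log(1/s)})$. Form $W_0$ by adding to $W$ all $j$ whose order in $\Z/n\Z$ is at most $4\eta^{-d-1}$. There are $L^{o(1)}$ such $j$. A \emph{relation modulo} $W_i$ is a vector $b$ supported on at most $d+1$ indices outside $W_i$, with
\[
t_0\le\|b\|_\infty\le r^2,\qquad N_{W_i}(Ub)\le L^{-1/3}.
\]
For $0\le i\le d$, take a maximal family of such relations with disjoint supports, and add these supports to $W_i$ to form $W_{i+1}$.

We first show that $D(W)\subset W_{d+1}$. Let $j\in D(W)$, with $V$ disjoint from $W$. If $y$ has independent $N(0,r^2\mathrm{Id})$ blocks on $V$, then
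\begin{equation}\label{cond}
M_{W\cup V}(u)=\frac{\ep M_W(u+Uy)}{\ep M_W(Uy)},\qquad\ep M_W(Uy)\ge\ep e^{-C\nu\|y\|^2}\ge r^{-2|V|}.
\end{equation}
Also $\pr(\|y\|_\infty>r^2)\le de^{-r^2/2}$. Hence some $b$ supported on $V\cup\{j\}$ has $|b_j|\ge t_0$, $\|b\|_\infty\le r^2$ and $M_W(Ub)\ge r^{-2d-5}$. By Lemma \ref{gin}(i), $N_W(Ub)^2\le CL^{-1}\log r$. As long as $j\notin W_i$, parts (i) and (iii) show that the part of $b$ outside $W_i$ is a relation modulo $W_i$. So $W_{i+1}$ gains an element of $V\cup\{j\}$. Thus $j\in W_{d+1}$.

It remains to show that a disjoint family of relations modulo $W_i$ has size
\begin{equation}\label{mbound}
m\le C(|W_i|+k)\log r .
\end{equation}
Arguing by induction on $i$ and passing to a subfamily, we may assume $m\le L(|W|+k)=o(\theta n)$.

We begin by shrinking each relation $b$. Write $\|\cdot\|_{\mathbb T}$ for the distance to $\Z$. The set of $a\in\Z/n\Z$ with $\|aj/n\|_{\mathbb T}\le\eta$ for all $j\in\supp b$ has density at least $\eta^{d+1}$ (Tao and Vu (2006), Lemma 4.20). Let $j_0$ index a largest block. Its order is large, so the set of $a$ with $\|aj_0/n\|_{\mathbb T}<\eta^{d+1}/4$ has density at most $\frac34\eta^{d+1}$. Choose $a$ in the first set but not the second, and subtract from $Ub$ its shift by $a$. This multiplies each $|b_j|$ by $2|\sin(\pi aj/n)|$. So it multiplies $\|b\|_\infty$ by a factor in $[\eta^{d+1},2\pi\eta]$, and it at most doubles $N_{W_i}(Ub)$. Repeat until $\|b\|_\infty\le t_0$, which takes $O(\sqrt{\log(1/s)})$ steps, and then multiply by an integer at most $2\eta^{-d-1}$. We arrive at $t_0\le\|b\|_\infty\le2t_0$ and $N_{W_i}(Ub)=o(1)$.

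We now have orthogonal vectors $u_1,\dots,u_m\in\R^n$ with $1\le\theta\|u_p\|^2\le C$, with all coordinates $O((\theta n)^{-1/2})$, and with $m_{W_i}(u_p)=1-o(1)$. Let $u=\sum_p\epsilon_pu_p$, let $u'$ be an independent copy, and put $w=u-u'$. Then $\theta\|w\|^2\ge m$ except with probability $e^{-cm}$. The quantity $G=\sqrt\theta\,\|((|w_l|-1)_+)_l\|$ is a convex $C$-Lipschitz function of the signs, and
\[
\ep G^2\le\theta\sum_l\ep w_l^4\le Cm^2/(\theta n)=o(m).
\]
A convex 1-Lipschitz function of independent signs exceeds its median by $t$ with probability at most $4e^{-t^2/16}$ (Talagrand (1995)). So $\pr(G\ge\sqrt m/4)\le Ce^{-cm}$. Moreover $\sqrt\theta\dist_0(w)\ge\sqrt\theta\|w\|-2G$. By (\ref{chi}), for every fixed $\xi\in\R^n$,
\[
\big(\ep\chi(\xi+u)\big)^2\le\ep e^{-c\theta\dist_0(w)^2}\le Ce^{-cm}.
\]
The denominator of $m_{W_i}$ is at least $cn^{-1/2}r^{-6|W_i|}$, again by (\ref{chi}). Lemma \ref{gin}(ii) now gives
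\[
e^{-o(m)}\le\ep\,m_{W_i}(u)\le C\sqrt n\,r^{6|W_i|}e^{-cm}.
\]
Since $\log n\le Ck\log r$, this proves (\ref{mbound}). $\Box$

\begin{lemma}\label{good}
Let $K\subset\Omega\subset\{1,\dots,q\}$ with $|K|\le2k$. Let $W$ consist of $K$ and of each element of $\Omega\setminus K$ independently with probability $\sigma=s^{5\beta}$. There is a nonrandom set $B$ with $K\subset B\subset\Omega$ and $|B|\le L^2(k+s^{4\beta}|\Omega|)$ such that the following holds with probability at least $0.9$. As $b$ ranges over the vectors with
\begin{equation}\label{class}
\supp b\subset W,\quad|\supp b|\le4k,\quad\|b\|_\infty\le2s^{-2},\quad\nu\dist(Ub)^2\le16k,
\end{equation}
the set $\mathcal O(b)=\{j\notin B:|b_j|>2t_0\}$ takes at most $C^k$ values.
\end{lemma}

\pf{Proof} Write $W_\rho$ for the random set with sampling probability $\rho$, and let $\sigma_1=s^{4\beta}$. Let $B$ consist of $K$ and all $j\in\Omega$ with $\pr(j\in D(W_{\sigma_1}\setminus\{j\}))\ge1/2$. Then $|B\setminus K|\le4\ep|D(W_{\sigma_1})|$. Chernoff's bound gives $\pr(|W_{\sigma_1}|>s^{3\beta}n)\le1/n$, so Lemma \ref{det} gives the bound on $|B|$.

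Fix $j\in\Omega\setminus B$, and let $A_j$ be the increasing event that $j$ is determined by $W_\rho\setminus\{j\}$. Suppose it is nonempty. By Harris's inequality, the law of $W_\rho$ given $A_j$ stochastically dominates the unconditional law. By Strassen's theorem the two can be coupled as $W_\rho\subset W^*$. Whenever $j\notin D(W_\rho\setminus\{j\})$, we must have $|W^*\setminus W_\rho|>d$. For $\rho\le\sigma_1$ this happens with probability at least $1/2$, so
\[
\frac{\partial}{\partial\rho}\log\pr(A_j)=\frac{\ep|W^*|-\ep|W_\rho|}{\rho(1-\rho)}\ge\frac d{2\rho}.
\]
Thus at $\rho=\sigma$ we have $\pr(A_j)\le s^{\beta d/2}\le s^3$.

Given $W$, let $p$ be the probability density on $(\R/2\pi\Z)\times(\R^2)^W$ proportional to $\chi(\alpha\one+Uy)^Le^{-\|y\|^2/(2r^2)}$. The marginal density of $y_j$ is proportional to $M_{W\setminus\{j\}}(U_jy_j)e^{-|y_j|^2/(2r^2)}$. If $A_j$ fails, then by (\ref{cond}),
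\[
p(|y_j|>t_0)\le r^2(r^{-4}+e^{-r^2/2})\le s^3 .
\]
So, averaging over $W$ as well, the expected number of $j\in W\setminus B$ with $|y_j|>t_0$ is at most $s^2k$. Let $E$ be the set of $(\alpha,y)$ for which this number is at most $sk$. With probability at least $0.9$ we have $p(E)\ge1/2$. Fix such a $W$.

For $b$ satisfying (\ref{class}), choose $\alpha_b$ with $\nu\dist_0(\alpha_b\one+Ub)^2\le16k$, and put $\bar b=(\alpha_b,b)$. Periodicity and the first bound in (\ref{chi}) give $p(\cdot+\bar b)\,p(\cdot-\bar b)\ge C^{-k}p^2$. Since $p$ and $E$ are symmetric, $p(E+\bar b)\ge C^{-k}$.

On the other hand, suppose $(\alpha,y)\in E+\bar b$. Then $\{j\notin B:|y_j|>t_0\}$ has at most $5k$ elements, and it contains all but at most $sk$ elements of $\mathcal O(b)$. So a given point lies in $E+\bar b$ for at most $C^k$ values of $\mathcal O(b)$. Choose one $b$ for each value and sum the probabilities $p(E+\bar b)$. $\Box$

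\pf{Completion of the proof} Let $\F$ contain one vector for each value of the set in Theorem \ref{t3}. We shrink $\F$ in $\lceil1/\beta\rceil$ rounds. At the start of each round there are $K,\Omega,\nu$ such that all $b\in\F$ satisfy
\[
K\subset\supp b\subset\Omega,\qquad\nu\dist(Ub)^2\le k .
\]
Initially $K=\emptyset$, $\Omega=\{1,\dots,q\}$ and $\nu=s^\beta$. We use spread families as in Alweiss, Lovett, Wu and Zhang (2021), and planting as in Mossel, Niles-Weed, Sun and Zadik (2022).

\emph{Step 1.} At the cost of a factor $2k+1$ in $|\F|$, make all supports equal in size. Take a maximal $K'\supset K$ that is contained in a fraction at least $s^{6\beta|K'\setminus K|}$ of the supports. Keep only those vectors, and rename $K'$ as $K$. Now any set $S$ disjoint from $K$ lies in a fraction at most $s^{6\beta|S|}$ of the supports. Take $B$ and $W$ from Lemma \ref{good}.

\emph{Step 2.} We claim that, for a large constant $A$, at least half of the $b\in\F$ have $|\mathcal O(b)|<h:=Ak/\log(1/s)$. Suppose not, and let $\F'$ be the set of those with $|\mathcal O(b)|\ge h$. Choose $b$ uniformly from $\F'$, independently of $W$. Put
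\[
W^+=W\cup\supp b,\qquad\F^+=\{b'\in\F':\supp b'\subset W^+\},\qquad\mu=|\F'|\sigma^{|\supp b\setminus K|}.
\]
The law of $W^+$ has density $|\F^+|/\mu$ with respect to that of $W$, so $\pr(|\F^+|\ge\mu/10)\ge0.9$. Given $W^+$, the vector $b$ is uniform on $\F^+$.

Let $S(b')=(\supp b'\cap\supp b)\setminus K$. Summing over the possible values of this set and using Step 1, we have for every $h'\ge0$
\begin{equation}\label{overlap}
\ep\,\#\{b'\in\F^+:|S(b')|\ge h'\}\le2^{2k+1}s^{\beta h'}\mu .
\end{equation}
First take $h'=h_0:=A_0k/\log(1/s)$, with $A_0$ large and independent of $A$. With probability at least $0.9$, at most $\mu/100$ members of $\F^+$ have $|S(b')|\ge h_0$.

Next take $h'=h$, and put $\delta=2^{2k+1}e^{-\beta Ak}$. Group $\F^+$ into classes by the value of $\mathcal O$. The class of $b$ has expected size at most $\delta\mu$ by (\ref{overlap}). So with probability at least $0.9$, at least half of $\F^+$ lies in classes of size at most $20\delta\mu$.

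Fix $(b,W)$ for which these three events and the conclusion of Lemma \ref{good} all hold. The members of $\F^+$ with $|S(b')|<h_0$ then give at least $1/(500\delta)$ values of $\mathcal O$. Group them by $S=S(b')$ and by the unit squares that contain $b'_j$ for $j\in S$. There are at most $2^{2k}(Cs^{-4})^{h_0}\le C^k$ groups. In each group fix a member $b^*$. After its blocks in $S$ are set to zero, $b'-b^*$ satisfies (\ref{class}), and its set $\mathcal O$ agrees with $\mathcal O(b')$ outside $\supp b^*$. Hence $1/(500\delta)\le C^k$ with $C$ independent of $A$. This is false for large $A$, and the claim follows.

\emph{Step 3.} There are at most $C^k$ sets of size less than $h$. So at the cost of a factor $C^k$ we may assume that all $\mathcal O(b)$ equal one set $\mathcal O$. Set to zero all blocks outside $\Omega'=B\cup\mathcal O$. These blocks have length at most $2t_0<s^{-1/4}$, so the sets being counted do not change. The new vectors satisfy the requirements for the next round with $\Omega'$ and $\nu'=\nu/(16L)$, and
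\[
|\Omega'|\le2L^2k+s^{3\beta}|\Omega| .
\]

Throughout the rounds $\nu\ge s^{2\beta}$. The final set $K$ has at most $k'$ elements, so the total loss in $|\F|$ is at most $C^ks^{-6\beta k'}$. At the end $|\Omega|\le5L^2k$, and $\Omega$ has at most $e^{5k}L^{2k'}\le C^ks^{-\beta k'}$ subsets of size at most $k'$. This proves Theorem \ref{t3}. $\Box$

\subsection{Sums over sets of frequencies}

Assume (\ref{A}), and let $k\ge1$ with $s=k/n\le s_0$. Constants now depend only on $M$, and $s_0,\tau_0$ are sufficiently small.

Let $d\theta$ be the uniform probability on the unit circle of $\R^2$, and put $\ch(z)=\int e^{\theta\cdot z}d\theta$. We say that $g$ has \emph{spectral density} $G$ if
\begin{equation}\label{spec}
g(z)=\ch(z)\int_{\R^2}e^{it\cdot z}G(t)\,dt=\iint e^{i(t+i\theta)\cdot z}G(t)\,dt\,d\theta .
\end{equation}
Call $g$ \emph{balanced} if it is radial and $\ep g(N)=\ep|N|^2g(N)=0$, where $N$ is standard normal in $\R^2$. Our aim is the following estimate.

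\begin{proposition}\label{p2}
Let $g_m$ be finitely many balanced functions whose spectral densities satisfy $\sum_m|G_m(t)|\le\br t^{-3/2}1\{|t|\le s^{-1.1}\}$. For $0\le p\le k$ and $v\in\CC^n$,
\[
\sum_{|J|=p}\ \sum_{(m_j)_{j\in J}}\int_{-\tau_0}^{\tau_0}\Big|\ep\,e^{iv\cdot\X+i\tau S_Y}\prod_{j\in J}g_{m_j}(Z_j)\Big|\,d\tau\le C^ke^{C\|\im v\|^2}n^{-1/2},
\]
where $J$ ranges over subsets of $\{1,\dots,q\}$.
\end{proposition}

The proof needs three lemmas. The first is Maurey's sampling argument (Pisier (1981)).

\begin{lemma}\label{maurey}
Let $1\le R\le1/s$ and $p\in\{4,40\}$. The real vectors with $|\supp b|\le2k$ and $\|b\|^2\le kR^2$ can be split into $C^k$ classes, within each of which
\[
\sum_l|(U(b-b'))_l|^p\le Cn\big(sR^2\log^4(1/s)\big)^{p/2}.
\]
\end{lemma}

\pf{Proof} Let $\rho=\log^{-2}(1/s)$. Independently round each real coordinate of $b$ to an adjacent integer without bias, and then keep it with probability $\rho$. Call the result $\tilde b$. By Hoeffding's inequality, each coordinate of $U(b-\tilde b/\rho)$ is centered and subgaussian with variance parameter $CsR^2/\rho^2$. So some outcome has at most $12\rho k$ nonzero coordinates and satisfies the asserted bound with $\tilde b/\rho$ in place of $b'$. Its $\ell^1$ norm is at most $CkR$. There are at most $s^{-C\rho k}\le C^k$ such integer vectors, and we classify $b$ by $\tilde b$. $\Box$

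\medskip
Let $(X',Y')$ be an independent copy of $(X,Y)$. For real $a,\tau$ put
\[
\varphi_\tau(a)=\ep e^{iaX+i\tau Y},\qquad\Theta=a(X-X')+\tau(Y-Y'),
\]
\[
\delta(a,\tau)^2=1-|\varphi_\tau(a)|^2=\tfrac12\ep|e^{i\Theta}-1|^2 .
\]
The function $\delta\ge0$ is even and subadditive. With $v$ fixed, define
\[
\Delta(b,\tau)=\sum_l\delta(\re v_l+(Ub)_l,\ \tau)^2 .
\]

\begin{lemma}\label{cover}
Let $D\ge k$ and $E\ge0$. Consider the real pairs $(b,\tau)$ with
\[
|\supp b|\le k,\quad\|b\|_\infty\le s^{-1.1},\quad|\tau|\le\tau_0,\quad\sum_j\log\br{b_j}\le E,\quad\Delta(b,\tau)\le D .
\]
They can be split into at most $\exp\{Ck+CD/\log(1/s)+1.3E\}$ classes, within each of which
\begin{equation}\label{diam}
\|b-b'\|^2+n|\tau-\tau'|^2\le CD,\qquad\sum_l|(U(b-b'))_l|^4+n|\tau-\tau'|^4\le k\sqrt s .
\end{equation}
\end{lemma}

\pf{Proof} If $D>k\log^2(1/s)$, specify $\supp b$, the unit squares containing the blocks, and $\tau$ to within $\sqrt s$. Then apply Lemma \ref{maurey} with $p=4$ to the remainders. This gives at most $s^{-Ck}$ classes, as required. So assume $D\le k\log^2(1/s)$. Any two of our pairs satisfy
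\begin{equation}\label{diff}
\sum_l\delta\big((U(b-b'))_l,\ \tau-\tau'\big)^2\le4D .
\end{equation}

\emph{Step 1.} We show that $H(b)=\{j:|b_j|\ge s^{-0.45}\}$ takes at most $C^ke^{0.1E}$ values. Choose one pair for each value, and fix one pair $(b^*,\tau^*)$. By (\ref{diff}) and Markov's inequality, for each chosen pair the following holds with probability at least $c$, where $\xi=X-X'$:
\[
1/C\le|\xi|\le C,\qquad\dist(\xi U(b-b^*))^2\le CD .
\]
Thus a single number $\xi$ works for a fraction $c$ of the pairs.

For $1\le i\le1000$ let $\beta_i=2^{-i}/10$, and let $k_i$ be the number of blocks of $b-b^*$ longer than $s^{-\beta_i/3}$. Summing a geometric series for each block gives $\sum_i\beta_ik_i\log(1/s)\le12E$. So some $i$, depending on $b$, has $\beta_ik_i\log(1/s)\le0.012E$. Delete the other blocks of $b-b^*$ and multiply by $\xi$. The result satisfies the hypotheses of Theorem \ref{t3} with $\beta=\beta_i$ and $k'=k_i$. Its set of blocks of length at least $s^{-1/4}$ therefore has at most $C^ke^{0.084E}$ possible values. That set contains $H(b)\setminus\supp b^*$, which proves the claim.

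\emph{Step 2.} Given $H(b)$, round the blocks in $H(b)$ to points $s^{-0.45}z_j$ with $z_j\in\Z^2$. Since $|b_j|\le s^{-1.1}$, we have $\sum_j\log\br{z_j}\le0.591E+Ck$. As $\sum_{z\in\Z^2}\br z^{-2.03}<\infty$, there are at most $C^ke^{1.2E}$ possibilities.

\emph{Step 3.} Subtract the rounded part and apply Lemma \ref{maurey} with $R=2s^{-0.45}$ and $p=40$. Within each resulting class, $w=U(b-b')$ satisfies $\sum_lw_l^{40}\le k$. For all real $a,t$,
\[
\delta(a,t)^2\ge\Var(aX+tY)-C(a^4+t^4)\ge\Var(aX+tY)-a^2/2-C(a^{40}+t^4).
\]
Since $\sum_lw_l=0$, we have $\sum_l\Var(w_lX+tY)=\|w\|^2+nt^2\Var Y$. For $\tau_0$ small, (\ref{diff}) now gives the first part of (\ref{diam}).

\emph{Step 4.} In each class subtract a fixed member, and apply Lemma \ref{maurey} with $R^2=CD/k$ and $p=4$. Together with $n|\tau-\tau'|^4\le CD^2/n$, this gives the second part of (\ref{diam}). $\Box$

\medskip
The exponent $1.3$ is smaller than the exponent $3/2$ in Proposition \ref{p2}, which comes from the curvature of the circle. This gap is the purpose of Theorem \ref{t3}.

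Let $\kappa=-i\ep X^3/6$. Fix a smooth compactly supported $\gamma:\CC\to\R$ equal to $\re(\kappa u^3)$ near $0$, and let $\psi(u)=|u|^4/(1+|u|^2)$. For $u\in\CC^n$ put
\[
H(u)=\sum_l\psi(u_l),\qquad\Phi_\lambda(u)=\sum_l\gamma(u_l)+\lambda H(u).
\]
Below, $\lambda$ stays bounded by a constant. Regard $\CC$ as $\R^2$. The function $\gamma+\lambda\psi$ has gradient $O(\sqrt\psi)$ and bounded second derivatives. Hence
\begin{equation}\label{Phi1}
\|\nabla\Phi_\lambda(u)\|^2\le CH(u),\qquad\Phi_\lambda(u+w)\le\Phi_{\lambda+1}(u)+C\|w\|^2 .
\end{equation}
If $\max_l|w_l|\le2$, Taylor's formula, applied separately for $|u_l|\le1$ and $|u_l|>1$, gives
\begin{equation}\label{Phi2}
\begin{split}
\Phi_\lambda(u+w)\le{}&\Phi_\lambda(u)+\nabla\Phi_\lambda(u)[w]+\re\kappa\sum_l(3u_lw_l^2+w_l^3)\\
&+C\sum_l\big(\sqrt{\psi(u_l)}\,|w_l|^2+|w_l|^4\big).
\end{split}
\end{equation}

The next lemma pays for the number of sets $J$. It uses Cauchy's formula, with each radius chosen after the previous variables have been seen.

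\begin{lemma}\label{cauchy}
Let $p\le k\le D$. Let $z\in\CC^n$, and suppose that $\hat z=U^\top z$ satisfies $\sum_j\min(|\hat z_j|^2,1)\le D$. There are numbers $B(J)\ge0$ with $\sum_{|J|=p}B(J)\le C^kD^p/p!$ and the following property. Suppose $\Psi$ is entire on $(\CC^2)^J$ and
\[
|\Psi(y)|\le\exp\{\re z\cdot Uy+\Phi_\lambda(Uy)\}
\]
whenever all coordinates of $y$ have modulus at most $s^{-1/4}$. Then every partial derivative of order four in each block satisfies $|\partial\Psi(0)|\le B(J)\prod_{j\in J}\br{\hat z_j}^4$.
\end{lemma}

\pf{Proof} Let $\lambda_i=\lambda+2-i/k$. For distinct $j_1,\dots,j_p$ we define vectors $u^0=0,u^1,\dots,u^p$. At step $i$ write $u=u^{i-1}$ and $j=j_i$. Let $a_j$ be the norm of the real linear functional $t\mapsto\nabla\Phi_{\lambda_i}(u)[U_jt]$ on $\CC^2$, and put
\[
A_j=\max\{a_j,\ (H(u)/n)^{1/4},\ s^{1/4}\}.
\]
Call $j$ \emph{exceptional} if $A_j\ge1$, or $3j=n$, or $2j\equiv\pm j_h\pmod n$ for some $h<i$. Put $R'=1$ if $j$ is exceptional and $R'=1/A_j$ otherwise. Let $R_i=\min(R',1/|\hat z_j|)$, and choose $y_j$ uniformly on the torus where both coordinates have modulus $R_i$. Set $u^i=u$ if $j$ is exceptional, and $u^i=u+U_jy_j$ otherwise.

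In the second case both cubic sums in (\ref{Phi2}) vanish by orthogonality. The other terms added to $\Phi_{\lambda_i}(u)$ are at most $C(R_ia_j+R_i^2\sqrt{H(u)/n}+R_i^4/n)\le C$. So in either case $\Phi_{\lambda_i}(u^i)\le\Phi_{\lambda_i}(u)+C$. By (\ref{Phi1}), $\sum_ja_j^2\le CH(u)$. Summing over all choices of $j_i=j$, with the past fixed, gives
\[
\sum_j(R_i\br{\hat z_j})^{-4}\le2k+1+\sum_j\min(A_j^4,1)+D\le C(D+H(u))\le CDe^{H(u)/k}.
\]
Since $\Phi_{\lambda_i}+H/k=\Phi_{\lambda_{i-1}}$, backward induction yields
\begin{equation}\label{bell}
\sum_{j_1,\dots,j_p}\ep\Big[e^{\Phi_{\lambda_p}(u^p)}\prod_i(R_i\br{\hat z_{j_i}})^{-4}\Big]\le(CD)^p .
\end{equation}

For $J=\{j_1,\dots,j_p\}$, apply Cauchy's formula to the blocks in this order. It gives $|\partial\Psi(0)|\le24^p\,\ep[|\Psi(y)|\prod_iR_i^{-4}]$. We have $|z\cdot Uy|\le2k$ and $\|Uy-u^p\|^2\le2k$. So $|\Psi(y)|\le C^ke^{\Phi_{\lambda_p}(u^p)}$ by (\ref{Phi1}). Take $B(J)$ to be $C^k$ times the average of the expectation in (\ref{bell}) over the orderings of $J$. $\Box$

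\pf{Proof of Proposition \ref{p2}} \emph{Step 1: one observation.} Put
\[
\alpha(a,\tau)=\varphi_\tau'(a)\overline{\varphi_\tau(a)}=\ep\,iXe^{i\Theta}.
\]
Write $\delta=\delta(a,\tau)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{alpha}
\alpha=O(\delta),\qquad\partial_a\alpha=-1+O(\delta),\qquad\partial_\tau\alpha=-\ep XY+O(\delta),
\end{equation}
and the second derivatives of $\alpha$ are bounded. We claim that for all real $a,\tau$ and complex $\xi$,
\begin{equation}\label{site}
\log|\varphi_\tau(a+\xi)|+\re\xi^2/2\le-c\delta^2+\re(\alpha\xi)+\gamma(\xi)+C\psi(\xi).
\end{equation}
Indeed, $\varphi_\tau(a+\xi)\overline{\varphi_\tau(a)}=\ep e^{i\xi X}+O(\delta)$ for $|\xi|\le1$. So if $\delta$ and $|\xi|$ are both small, the left side of (\ref{site}) is at most
\[
-\delta^2/2+\re(\alpha\xi+\kappa\xi^3)+C(\delta^3+\delta|\xi|^2+|\xi|^4),
\]
which suffices. If $\delta$ is bounded below and $|\xi|$ is small enough, (\ref{site}) follows from the boundedness of $\varphi_\tau'$ near the real axis. If $|\xi|$ is bounded below, it follows from $|\varphi_\tau(a+\xi)|\le e^{C|\xi|^2}$.

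\emph{Step 2: Taylor's formula.} For $y\in(\CC^2)^J$ let
\[
\Psi_\tau(y)=e^{y\cdot y/2}\prod_l\varphi_\tau(v_l+(Uy)_l).
\]
By (\ref{spec}), the expectation in the proposition is the integral of $\Psi_\tau(y)$, at $y_j=t_j+i\theta_j$, against the product of the measures $e^{-y_j\cdot y_j/2}G_{m_j}(t_j)\,dt_j\,d\theta_j$. Each of these measures annihilates the polynomials in $y_j$ of degree at most three, because $g_{m_j}$ is balanced. In each block we may therefore replace $\Psi_\tau$ by its fourth order Taylor remainder in integral form.

Let $\Gamma(J,b,\tau)$ be the supremum of $e^{-\|b\|^2/2}|\partial\Psi_\tau(b+i\eta)|$ over derivatives of order four in each block and real $\eta$ with $\|\eta\|_\infty\le1$. Substitute $b_j=u_jt_j$, where $u_j\in[0,1]$ is the variable in the remainder. The sum to be estimated is then at most
\begin{equation}\label{total}
C^k\sum_{|J|=p}\int_{-\tau_0}^{\tau_0}\int_{\|b\|_\infty\le s^{-1.1}}\Gamma(J,b,\tau)\prod_{j\in J}\varrho(b_j)\,db\,d\tau ,
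\end{equation}
where, for $t\in\R^2$,
\[
\varrho(t)=\int_0^1\frac{(1-u)^3}{u^2}\br{t/u}^{5/2}e^{-|t|^2(u^{-2}-1)/2}\,du\le C\,\frac{\br t}{|t|}\,\br t^{-4}\br t^{-3/2}.
\]
The last bound follows on putting $1/u=1+h$ and treating $|t|\le1$ and $|t|>1$ separately.

\emph{Step 3: a common majorant on each class.} Let $V=\im v$. Given $(b,\tau)$, let $D$ be the least of $k,2k,4k,\dots$ that is at least $\Delta(b,\tau)+\|V\|^2$, and let $E=\lceil\sum_j\log\br{b_j}\rceil$. Let $(b^0,\tau^0)$ be a fixed representative of the class of $(b,\tau)$ in Lemma \ref{cover}.

Let $y$ be supported on $J$, with coordinates of modulus at most $s^{-1/4}$. Put $w=Uy$ and $a=\re v+Ub$. Sum (\ref{site}) over the coordinates of $\xi=w+i(V+U\eta)$, and use (\ref{Phi1}), (\ref{alpha}) and $w\cdot\one=0$. For some constant $\lambda$ we get
\begin{equation}\label{major}
\log|\Psi_\tau(b+i\eta+y)|-\|b\|^2/2\le C(k+\|V\|^2)-c\Delta(b,\tau)+\re z\cdot w+\Phi_\lambda(w),
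\end{equation}
where
\[
z_l=\alpha(a_l,\tau)+(Ub)_l+\tau\ep XY-iV_l .
\]

Let $z^0$ be the same vector for $(b^0,\tau^0)$, and put $h_l=|(U(b-b^0))_l|+|\tau-\tau^0|$. By (\ref{alpha}),
\[
|z_l-z_l^0|\le C\min\{h_l,\ \delta(a_l,\tau)h_l+h_l^2\}.
\]
Use the first bound if $|w_l|>1$ and the second otherwise. With $c$ as in (\ref{major}),
\[
|(z-z^0)\cdot w|\le\frac c2\Delta(b,\tau)+CH(w)+C\sum_lh_l^4+C\Big(\sum_lh_l^4\Big)^{1/2}\|w\| .
\]
The last two terms are $O(k)$, by (\ref{diam}) and $\|w\|^2\le2k/\sqrt s$. So (\ref{major}) holds with $z^0$ in place of $z$, after changing the constants. We may also replace $\Delta(b,\tau)$ there by $D$.

By (\ref{alpha}) and (\ref{diam}), $\hat z=U^\top z^0$ satisfies $\|\hat z-b\|^2\le CD$. In particular $\sum_j\min(|\hat z_j|^2,1)\le CD$. Lemma \ref{cauchy} now gives
\[
\Gamma(J,b,\tau)\le C^ke^{C\|V\|^2-c_2D}B(J)\prod_{j\in J}\br{\hat z_j}^4
\]
for some $c_2>0$. Here $\hat z$ and $B$ depend only on the class, and $\sum_JB(J)\le C^ke^{c_2D/4}$.

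\emph{Step 4: summation.} We have $\br{\hat z_j}\le\br{b_j}\br{b_j-\hat z_j}$ and $\prod_j\br{b_j}^{-3/2}\le Ce^{-1.5E}$. Bounding the indicator of the domain by a wide Gaussian gives
\[
\int_{\|b-\hat z\|^2\le CD}\ \prod_{j\in J}\frac{\br{b_j}}{|b_j|}\br{b_j-\hat z_j}^4\,db\le C^ke^{c_2D/4}.
\]
Within one class, $\tau$ lies in an interval of length $C\sqrt{D/n}$. So one class contributes to (\ref{total}) at most
\[
C^ke^{C\|V\|^2}\sqrt{D/n}\ e^{-c_2D/2-1.5E}.
\]
For $s_0$ small there are at most $C^ke^{c_2D/4+1.3E}$ classes with given $D$ and $E$. Summing over $D$ and $E$ completes the proof. $\Box$

\subsection{Proof of Proposition \ref{p1}}

Proposition \ref{p2} does not cover very fine scales. We limit how often these occur by means of the Brun--Hooley sieve (Ford and Halberstam (2000)), with dyadic annuli in the role of ranges of primes.

\emph{Step 1: the functions.} Let $\rho=\sqrt{2x}$. Fix a smooth nonincreasing function $\phi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Choose $m_*$ with $n^{1.02}\le2^{m_*}<2n^{1.02}$, and put
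\[
f_m(z)=\phi(2^m(|z|-\rho)),\qquad h_m=f_{m-2}-f_m,\qquad f=f_{m_*}=f_0\prod_{m=1}^{m_*}(1-h_m).
\]
Then $0\le h_m\le1$, and $h_m$ vanishes unless $2^{-m}<|z|-\rho<2^{3-m}$. Let $\lambda$ minimize $\ep f(N)e^{\lambda(|N|^2/2-1)}$, and let $A$ be the minimum. These $f,\lambda,A$ satisfy the bounds in the proposition. With $e_\lambda(z)=A^{-1}e^{\lambda(|z|^2/2-1)}$, the function $e_\lambda f-1$ is balanced and $\Pi=\prod_j(e_\lambda f)(Z_j)$.

Consider the functions with a smooth radial spectral density supported in the unit disc. On this space the functionals $\ep g(N)$ and $\ep|N|^2g(N)$ are linearly independent, because the Fourier transform of $(a+b|z|^2)\ch(z)e^{-|z|^2/2}$ is entire. Fix two such functions dual to these functionals, and let $\mathcal Pg$ be their linear combination with the same two moments as $g$. Then $g-\mathcal Pg$ is balanced for radial $g$.

For complex $\zeta=(\zeta_1,\dots,\zeta_{m_*})$ with $|\zeta_m|\le2$, let $f_\zeta=f_0\prod_m(1-\zeta_mh_m)$. Then
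\begin{equation}\label{dec}
e_\lambda f_\zeta=1+g_*+\sum_{m=0}^{m_*}g_m,
\end{equation}
where $g_*=\mathcal P(e_\lambda(f_\zeta-f))$, $g_0=(1-\mathcal P)(e_\lambda f_0-1)$, and for $m\ge1$,
\[
g_m=-\zeta_m(1-\mathcal P)d_m,\qquad d_m=e_\lambda f_0h_m\prod_{1\le i<m}(1-\zeta_ih_i).
\]
Only $i\ge m-2$ matter in the last product. So $d_m/\ch$ is radial, is supported in an annulus of width $8\cdot2^{-m}$ and radius about $\rho$, and has derivatives of order $p$ bounded by $C_p2^{mp}e^{-0.9\rho}$. Apply the Bessel function bound $|J_0(u)|\le C\br u^{-1/2}$ to its Fourier transform and to that of its 50th Laplacian. We find that the spectral densities satisfy
\begin{equation}\label{Gm}
|G_m(t)|\le C\varepsilon\,2^{-m}\br t^{-1/2}\br{2^{-m}t}^{-100}.
\end{equation}
This holds for $m=0$ too. Indeed, $e_\lambda f_0-1$ and its derivatives are bounded, and are $O(x^2e^{-x})$ on $|z|\le\rho$, so each derivative of $(e_\lambda f_0-1)/\ch$ has $L^1$ norm $O(\varepsilon)$. In particular,
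\[
\sum_m|G_m(t)|\le C\varepsilon\br t^{-3/2},\qquad\|G_m\|_1\le C\varepsilon2^{m/2}.
\]
Finally, $f_\zeta-f$ is bounded and supported on the annuli with $\zeta_m\ne1$. So the spectral density of $g_*$ satisfies
\[
\|G_*\|_1\le\vartheta:=C\varepsilon\sum_{m:\,\zeta_m\ne1}2^{-m}.
\]

\emph{Step 2: the truncated expansion.} Write $\mathcal L(\xi)=\ep\,w(S_Y)e^{V\cdot\X}\xi$. Let $\Lambda=Ce^{C\|V\|^2}\|w\|_1n^{-1/2}$ with $C$ large. Fourier inversion for $w$ and Proposition \ref{p2} with $p=0$, $k=1$ give $\mathcal L(1)\le\Lambda$. This is the first part of (\ref{key}).

Expand $P(\zeta)=\mathcal L(\prod_j(e_\lambda f_\zeta)(Z_j))$ by (\ref{dec}). Each term is given by a set $J$ and a label in $\{*,0,\dots,m_*\}$ for each $j\in J$. For $m\ge1$ let $K_m$ be the largest even integer with $K_m+1\le n2^{-0.95m}$. Note that $K_m\ge n^{0.03}$. Call a term \emph{admissible} if each label $m\ge1$ occurs at most $K_m+1$ times, and let $P^*(\zeta)$ be the sum of the admissible terms.

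We claim that the admissible terms with $|J|=k\ge1$ and exactly $k_*$ labels $*$ have total modulus at most
\begin{equation}\label{terms}
\Lambda\,(C\varepsilon)^{k-k_*}(C\vartheta n)^{k_*}/k_*!\,.
\end{equation}

Suppose first that $s=k/n\le s_0$. If $2^m\le s^{-1.07}$, write $g_m=g_m'+g_m''$, where $g_m''$ is $1-\mathcal P$ applied to the function with spectral density $G_m1\{|t|>s^{-1.1}\}$. By (\ref{Gm}), the spectral densities of these $g_m''$ have total $L^1$ norm at most $C\varepsilon s^2$. The functions $g_m'/(C\varepsilon)$ satisfy the hypotheses of Proposition \ref{p2}.

Represent by (\ref{spec}) every factor of the other types: $g_*$, $g_m''$, and $g_m$ with $2^m>s^{-1.07}$. Together with $e^{V\cdot\X}$, they become a mixture of exponentials $e^{iv\cdot\X}$ with $\|\im v\|^2\le2k+2\|V\|^2$. Sum the total variation of this mixture over the positions and labels of these factors. The factors $g_*$ give at most $(\vartheta n)^{k_*}/k_*!$. After one power of $\varepsilon$ is taken out of each remaining factor, admissibility shows that the rest gives at most
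\[
(1+Cs^2)^n\prod_{2^m>s^{-1.07}}\ \sum_{i\le K_m+1}\binom ni(C2^{m/2})^i\le C^k\exp\Big(Cn\sum_{2^m>s^{-1.07}}m2^{-0.95m}\Big)\le C^k,
\]
since $1.07\times0.95>1$. Applying Proposition \ref{p2} to the factors $g_m'$, and summing over their number $p$, proves (\ref{terms}).

If $k>s_0n$, represent all the factors by (\ref{spec}). The same computation gives total variation at most $C^n\varepsilon^{k-k_*}(\vartheta n)^{k_*}/k_*!$. Now $\ep|e^{iv\cdot\X}|\le e^{C\|\im v\|^2}$, and $C^n\sqrt n$ is at most a constant to the power $k$. So (\ref{terms}) holds again.

Take $x_0$ so large that $C\varepsilon<1/2$. Summing (\ref{terms}), we get
\begin{equation}\label{Pstar}
|P^*(1,\dots,1)-\mathcal L(1)|\le C\varepsilon\Lambda,\qquad|P^*(\zeta)|\le C\Lambda\prod_{m:\,\zeta_m\ne1}e^{C\varepsilon n2^{-m}}.
\end{equation}

\emph{Step 3: the sieve.} Consider the polynomial $\prod_j(1-\zeta_mh_m(Z_j))$ in $\zeta_m$. Let $a_m$ be its value at $1$, let $a_m^+$ be the sum of its coefficients of degree at most $K_m$, and let $r_m$ be minus its coefficient of degree $K_m+1$. The Bonferroni inequalities give $0\le a_m\le a_m^+\le a_m+r_m$. By telescoping,
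\[
\prod_ma_m^+-\sum_mr_m\prod_{i\ne m}a_i^+\ \le\ \prod_ma_m\ \le\ \prod_ma_m^+ .
\]
Multiply by $\prod_j(e_\lambda f_0)(Z_j)\ge0$ and apply the positive functional $\mathcal L$. The middle term becomes $\mathcal L(\Pi)$. The outer terms become linear combinations of coefficients of $P$ of degree at most $K_m+1$ in each $\zeta_m$. Every term that is not admissible is divisible by some $\zeta_m^{K_m+2}$. So these coefficients are the same for $P$ and for $P^*$.

By Cauchy's formula, the sum of the coefficients of degree at most $K_m$ equals the value at $\zeta_m=1$ plus an integral over $|\zeta_m|=2$ against a measure of total variation at most $2^{-K_m}$. The coefficient of degree $K_m+1$ is an integral of the same kind. By (\ref{Pstar}), both outer terms therefore differ from $P^*(1,\dots,1)$ by at most
\[
C\Lambda\Big\{\prod_{m=1}^{m_*}\big(1+2\cdot2^{-K_m}e^{C\varepsilon n2^{-m}}\big)-1\Big\}\le\frac{C\Lambda}n\le C\varepsilon\Lambda .
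\]
With the first bound in (\ref{Pstar}), this gives $|\mathcal L(\Pi)-\mathcal L(1)|\le C\varepsilon\Lambda$, which completes the proof of (\ref{key}). $\Box$

\end{document}
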